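\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb}
\usepackage[margin=1.1in]{geometry}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}{Lemma}
\newtheorem{hyp}{Assumption}
\newcommand{\R}{\mathbb R}
\newcommand{\D}{\mathcal D}
\newcommand{\one}{\mathbf 1}
\newcommand{\indep}{\perp\!\!\!\perp}
\title{Fuzzy Differences-in-Differences\\ without a Stable Control Group}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In a fuzzy difference-in-differences design, the treatment rate may rise substantially in every group. Existing methods then restrict treatment effect heterogeneity or deliver only bounds. We show that switchers' average and quantile effects can be point identified in such designs by restricting selection into treatment instead. With two groups and proportional hazards of switching, a weighted geometric mean of the groups' outcome densities behaves exactly like a group with a stable treatment rate. Its weight is the unique root of one observable equation. When selection has $r$ unknown log-linear factors, $2r$ distinct groups identify the effects and $2r-1$ need not. For any smooth link function, $r+2$ groups suffice generically, so three groups are enough for a probit or logit first stage. With enough continuous covariates, no link function is needed. For the log-linear model, we give root-$n$ asymptotically normal estimators that require no knowledge of $r$ or of which groups are stable.
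\end{abstract}

\section{Introduction}

Difference-in-differences (DID) separates the effect of a treatment from the effect of time by comparing groups whose exposure to the treatment evolves differently. In fuzzy designs, only some members of each group change treatment. De Chaisemartin and D'Haultf\oe uille (2018) show that the usual Wald-DID ratio is then causal only under restrictions on how treatment effects vary over time and between groups. Their Wald-TC and Wald-CIC estimands avoid these restrictions, but need a control group whose treatment rate does not change.

Such a group is often missing. Schooling expands and new technologies spread in all regions at once. In Duflo (2001), schooling rises by 0.47 years in the treatment group and by 0.36 years in the control group. With these groups, the changes-in-changes (CIC) bounds of de Chaisemartin and D'Haultf\oe uille on the return to a year of schooling are $[-5.60,\,3.36]$. They conclude that, lacking a stable group, researchers must rely on homogeneous effects.

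We show that there is another route. We keep their CIC model, and use the fact that time and selection act differently on an outcome density: time changes its argument, whereas selection multiplies it. Suppose that untreated units take up the treatment at a hazard that depends arbitrarily on their untreated outcome, and that is twice as large in the treatment group as in the control group. Square the control group's density of untreated outcomes and divide it by the treatment group's. Selection cancels. Because the exponents $2$ and $-1$ add up to one, the result still transforms as a density, so it can serve as a stable control group. The hazard ratio need not be known. We prove that the correct exponents are the only ones that give this synthetic group the same mass at both dates. This yields a closed-form estimand with two groups and two dates. If the control group is stable, our condition on selection holds automatically and the estimand equals the Wald-CIC.

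We then determine how many groups richer selection models require. If the changes in log selection probabilities have $r$ unknown factors, $2r$ distinct groups identify the effects, and $2r-1$ groups need not. For almost every baseline distribution, $r+2$ groups suffice, whatever the smooth link function, and for $r\geq2$ this number cannot be lowered in general. With $r+2$ groups, a false selection model is also generically refuted by the data. If groups are defined by sufficiently many continuous covariates, the selection equation can be fully nonparametric. Finally, we propose estimators for the log-linear model, and establish their asymptotic normality and the validity of the bootstrap.

Thus, neither a stable control group nor homogeneous effects are necessary for point identification. The price is a restriction on selection, and Lemma \ref{lem:basic} shows that some additional restriction is unavoidable. We also need individual data on a continuous outcome.

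The closest work is de Chaisemartin and D'Haultf\oe uille (2018), which builds on Athey and Imbens (2006) and Imbens and Rubin (1997). Later papers that leave effects unrestricted still learn the time trend from units whose treatment is stable, or nearly so. D'Haultf\oe uille, Hoderlein and Sasaki (2023) use a crossing point of the treatment distributions. Bruneel-Zupanc and Beyhum (2024) use a local irrelevance condition for their local effects. De Chaisemartin, Ciccia, D'Haultf\oe uille and Knau (2026) use groups with doses near zero, and obtain a nonparametric rate. Without such groups, they return to untestable restrictions on effect heterogeneity. Chen (2026) restricts selection in order to extrapolate across doses, but identifies the trend from quasi-stayers. Miyaji (2024) and Picchetti (2026) study compliers with a policy instrument, under assumptions on reduced-form trends or on the assignment mechanism.

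We also borrow ideas from other settings. The mass of a geometric mean of densities is the Hellinger transform (Le Cam, 1986). Synthetic controls are due to Abadie, Diamond and Hainmueller (2010), with a distributional version in Gunsilius (2023); their weights match pre-treatment outcomes, while ours cancel selection. Excluding a variable from the selection equation given the outcome is the strategy of D'Haultf\oe uille (2010). Log-density contrasts remove an unknown Jacobian in Hyv\"arinen and Morioka (2016). Our count of $2r$ resembles the majority rule of Kang et al.\ (2016). One step of its proof iterates a monotone map to a fixed point, as in D'Haultf\oe uille and F\'evrier (2015) and Torgovitsky (2015). Our generic results use transversality, in the spirit of McManus (1992) and Hunt, Sauer and Yorke (1992).

Section 2 treats two groups. Section 3 covers more groups, other selection models and ordered treatments. Section 4 studies estimation, and Section 5 concludes. All proofs are in the appendix.

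\section{Identification}

\subsection{Framework}

We observe repeated cross sections of $(Y,D,G,T)$. Here $T\in\{0,1\}$ is the date, $G\in\{0,\dots,K-1\}$ is the group, $D$ is a binary treatment, and $Y=Y(D)$. The first two assumptions are those of the fuzzy CIC model.

\begin{hyp}\label{h:part} (Participation)

$D=D(T)$, where $D(t)=1\{V\geq v_{Gt}\}$ and $V\indep T\,|\,G$.
\end{hyp}

\begin{hyp}\label{h:cic} (Changes-in-changes)

$Y(d)=h_d(U_d,T)$, where $h_d(\cdot,t)$ is strictly increasing and $U_d\indep T\,|\,G,D(0)$.
\end{hyp}

We normalize $h_d(u,0)=u$ and let $Q_d=h_d(\cdot,1)$. The functions $Q_0$ and $Q_1$ are unrelated, and the distribution of $(U_0,U_1)$ may differ between groups. We call \emph{trend} any $C^2$ bijection of $[0,1]$ with a strictly positive derivative. Let $p_{gt}=P(D=1|G=g,T=t)$ and
$$F_{dgt}(y)=P(Y\leq y,\,D=d\,|\,G=g,T=t).$$
Note that $F_{dgt}$ is not normalized to have mass one. Let $\D$ be the support of $D$ at date $0$. We allow for $\D=\{0,1\}$ and for $\D=\{0\}$, the case of a new treatment.

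\begin{hyp}\label{h:reg} (Regularity)
\begin{enumerate}
\item $Y\in[0,1]$. Each $F_{dgt}$ has a $C^1$ density $f_{dgt}$ on $[0,1]$, which is strictly positive if $d\in\D$.
\item $U_d\in[0,1]$ and $Q_d$ is a trend.
\end{enumerate}
\end{hyp}

The switchers of group $g$ are $S_g=\{D(0)\neq D(1),G=g\}$. When $p_{g1}\neq p_{g0}$, let $F^S_{dg}$ be the cdf of $Y(d)$ given $S_g$ and $T=1$. We seek the switchers' average and quantile effects,
$$\Delta_g=E(Y(1)-Y(0)|S_g,T=1),\qquad \tau_{g,q}=(F^S_{1g})^{-1}(q)-(F^S_{0g})^{-1}(q).$$
If $\D=\{0\}$, these are the effects on the treated.

For $d\in\D$ and any candidate trend $R$, define
\begin{equation}\label{eq:s}
s^R_{dg}(u)=\log f_{dg1}(R(u))+\log R'(u)-\log f_{dg0}(u).
\end{equation}
This is the part of the change in the log-density that $R$ leaves unexplained. At the true trend $R=Q_d$, we denote it by $s_{dg}$ and call it the \emph{selection function} of group $g$. We say that a function \emph{has one sign} if it is everywhere nonnegative or everywhere nonpositive.

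\begin{lem}\label{lem:basic}
\begin{enumerate}
\item Under Assumptions \ref{h:part}-\ref{h:reg}, for $d\in\D$ and almost every $u$,
$$s_{dg}(u)=\log\frac{P(D(1)=d\,|\,U_d=u,G=g,T=1)}{P(D(0)=d\,|\,U_d=u,G=g,T=1)}.$$
This function has one sign, and $s_{dg}\equiv0$ if and only if $p_{g1}=p_{g0}$. If $p_{g1}\neq p_{g0}$,
\begin{equation}\label{eq:wald}
F^S_{dg}=\frac{F_{dg1}-F_{dg0}\circ Q_d^{-1}}{F_{dg1}(1)-F_{dg0}(1)},\quad
\Delta_g=\frac{E(Y|G=g,T=1)-E(Q_D(Y)|G=g,T=0)}{p_{g1}-p_{g0}}.
\end{equation}
\item Take any data satisfying Point 1 of Assumption \ref{h:reg}, and any trends $(R_d)_{d\in\D}$ such that every $s^{R_d}_{dg}$ has one sign. Then a model satisfying Assumptions \ref{h:part}-\ref{h:reg} with $Q_d=R_d$ generates these data.
\end{enumerate}
\end{lem}

The formulas in \eqref{eq:wald} are those of de Chaisemartin and D'Haultf\oe uille. They reduce the problem to finding $Q_d$ for $d\in\D$. Point 2 shows that more structure is needed for that purpose. If the selection functions vanish nowhere, every trend close to $Q_d$ in the $C^1$ norm is compatible with the data.

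\subsection{The synthetic Wald-CIC estimand}

For $\omega\in\R^K$, let $\omega_+=\sum_g\omega_g$. Any weights with $\omega_+=1$, some of which may be negative, define a synthetic group through
$$m_{dt}(y;\omega)=\prod_g f_{dgt}(y)^{\omega_g},\qquad M_{dt}(y;\omega)=\int_0^y m_{dt}(x;\omega)dx,\qquad H_{dt}(\omega)=M_{dt}(1;\omega).$$
Its cdf at date $t$ is $F^\omega_{dt}=M_{dt}(\cdot;\omega)/H_{dt}(\omega)$, and its quantile-quantile transform is
$$Q_{d,\omega}=(F^\omega_{d1})^{-1}\circ F^\omega_{d0}.$$
We say that $\omega$ is \emph{balanced} for $d$ if
\begin{equation}\label{eq:bal}
H_{d1}(\omega)=H_{d0}(\omega).
\end{equation}
When $\omega$ puts all its weight on one group, \eqref{eq:bal} says that this group's treatment rate is stable.

In the rest of this section $K=2$, group $1$ is the treatment group, and $\omega(\alpha)=(\alpha,1-\alpha)$.

\begin{hyp}\label{h:prop} (Proportional selection)

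$p_{11}\neq p_{10}$, and for each $d\in\D$ there is an unknown $\rho_d\neq1$ such that $s_{d0}=\rho_d\,s_{d1}$.
\end{hyp}

A stable control group corresponds to $\rho_d=0$. More generally, suppose that between the two dates, an untreated unit with $U_0=u$ takes up the treatment at hazard $\lambda_g(t)w_0(u)$, as in Cox (1972), with $\lambda_g$ and $w_0$ unknown. Then $s_{0g}=-c_{0g}w_0$ with $c_{0g}=\int_0^1\lambda_g(t)dt$, so $\rho_0=c_{00}/c_{01}$. For $d=1$, the same holds if the reversed hazards of the adoption date are proportional given $U_1$. Selection before date $0$ is unrestricted. When $\D=\{0\}$, only the condition for $d=0$ is needed. Finally, $\rho_d\neq1$ plays the role of a first stage.

\begin{thm}\label{thm:two}
\begin{enumerate}
\item Suppose that Assumptions \ref{h:part}-\ref{h:prop} hold and $d\in\D$. There is exactly one $\alpha_d\in\R$ such that $\omega(\alpha_d)$ is balanced. Moreover,
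$$\alpha_d=\frac1{1-\rho_d}\qquad\text{and}\qquad Q_d=Q_{d,\omega(\alpha_d)}.$$
Hence \eqref{eq:wald} identifies $\Delta_g$ and $\tau_{g,q}$ in every group with switchers.
\item Conversely, take any data satisfying Point 1 of Assumption \ref{h:reg}, with $p_{11}\neq p_{10}$. Suppose that for each $d\in\D$, some $\omega(\alpha)$ with $\alpha\neq0$ is balanced, and that $s^R_{d1}$ has one sign for $R=Q_{d,\omega(\alpha)}$. Then a model satisfying Assumptions \ref{h:part}-\ref{h:prop} generates these data.
\end{enumerate}
\end{thm}

We call the resulting formula for $\Delta_g$ the \emph{synthetic Wald-CIC}. One solves \eqref{eq:bal} for a scalar, and computes the Wald-CIC with the synthetic group as the control group. Point 2 lists all the testable implications of the model.\footnote{Compactness of the support only serves here to make integrals finite. On an arbitrary interval, if $H_{d0}(\omega(\alpha_d))<\infty$, the same proof shows that $\alpha_d$ is the only value at which the two masses are finite and equal, and that it delivers $Q_d$.}

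The reasoning is as follows. The synthetic group's selection function is $\alpha s_{d0}+(1-\alpha)s_{d1}$. It is a multiple of $s_{d1}$, so it has one sign. Time moves mass along the outcome axis but cannot create or remove any. Therefore, the synthetic mass is constant only if the synthetic selection function is zero everywhere. An arithmetic average of the groups would not work. Its weights can equate the numbers of switchers added and subtracted, but these switchers have different outcome distributions, so they do not cancel.

\subsection{Assessing proportional selection}

Proportionality leaves treatment effects free. Fix any rates $0<p_{g0}<p_{g1}<1$, any trends, and any positive $C^1$ functions $w_0$ and $w_1$. Prescribe any positive $C^1$ densities $\varphi_{dg}$ for $U_d$ among the switchers of each group. Set
$$s_{0g}=-c_{0g}w_0,\qquad s_{1g}=c_{1g}w_1,\qquad f_{dg0}=\frac{(p_{g1}-p_{g0})\,\varphi_{dg}}{|e^{s_{dg}}-1|}.$$
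As $c_{dg}$ goes from $0$ to $\infty$, the mass of $f_{0g0}$ falls from $\infty$ to $p_{g1}-p_{g0}$, and that of $f_{1g0}$ falls from $\infty$ to $0$. We can thus make these masses equal to $1-p_{g0}$ and $p_{g0}$. With $f_{dg1}$ defined by \eqref{eq:s}, Lemma \ref{lem:basic} gives a model with the prescribed switchers. In particular, $\Delta_0$ and $\Delta_1$ can have opposite signs.

The next result bounds the error when selection is only roughly proportional.

\begin{thm}\label{thm:sens}
Suppose that Assumptions \ref{h:part}-\ref{h:reg} hold, $p_{11}\neq p_{10}$ and $d\in\D$. Suppose also that $s_{d0}(u)=\rho(u)s_{d1}(u)$, where $\underline\rho\leq\rho(u)\leq\overline\rho<1$. Then a balanced $\omega$ exists, and every balanced $\omega$ satisfies
$$\sup_y\left|F^\omega_{d1}(Q_{d,\omega}(y))-F^\omega_{d1}(Q_d(y))\right|\leq\frac{\overline\rho-\underline\rho}{4(1-\overline\rho)}\,\|s_{d1}\|_\infty.$$
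\end{thm}

Measured in ranks, the error on the trend is at most of the order of a product: the departure from proportionality times the size of the selection function.

\section{Extensions}

In this section we fix $d\in\D$. Given a restriction on the selection functions, we say that $Q_d$ is \emph{identified} if it is the only trend $R$ for which the $s^R_{dg}$ each have one sign and satisfy the restriction. By Lemma \ref{lem:basic}, this is the usual notion. When it holds for all $d\in\D$, the effects are identified. We write $s_d=(s_{dg})_g$ and $\ell_{dt}=(\log f_{dgt})_g$.

\subsection{Multiple groups}

\begin{hyp}\label{h:rank} (Log-linear factors)

The functions $s_{d0},\dots,s_{d,K-1}$ span a space of dimension at most $r$.
\end{hyp}

Equivalently, $s_{dg}(u)=\sum_{k=1}^rc_{gk}w_k(u)$, with unknown loadings and unknown factors. For instance, there may be $r$ channels into treatment, each attracting different units, with an intensity that varies across groups. With $r=0$ and one group, we recover the stable control group. The assumption need only hold on a known subset of the groups, to which the results are then applied.

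\begin{hyp}\label{h:dist} (Distinct groups)

If $\nu\neq0$, $\nu_+=0$ and $\nu\cdot s_d\equiv0$, then $\nu\cdot\ell_{d0}$ is not constant on any nonempty open interval.
\end{hyp}

Dropping the clause $\nu\cdot s_d\equiv0$ gives a sufficient condition that involves only the data at date $0$. With analytic log-densities, it says that the functions $1$ and $\log(f_{dg0}/f_{d00})$, $g\geq1$, are linearly independent.

\begin{thm}\label{thm:rank} Let $r\geq1$.
\begin{enumerate}
\item If Assumptions \ref{h:part}-\ref{h:reg} and \ref{h:rank}-\ref{h:dist} hold and $K\geq2r$, then $Q_d$ is identified.
\item Let $K=2r-1$ and $\D=\{0\}$. Take any positive $C^1$ outcome densities at date $0$ and any two trends $Q$ and $R$. There are two models satisfying Assumptions \ref{h:part}-\ref{h:reg} and \ref{h:rank}, with these densities and with $Q_0=Q$ and $Q_0=R$ respectively, that generate the same data. If $R\geq Q$ and $R\neq Q$, they disagree on every $\Delta_g$.
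\end{enumerate}
\end{thm}

Any trend compatible with Assumption \ref{h:rank} comes with $K-r$ independent linear relations between selection functions. Two trends that share a relation must coincide. A count of dimensions forces a shared relation when $K>2r$. When $K=2r$, it is forced by the fact that the units of a group all switch in the same direction. For $r=1$, Point 1 also covers the case $\rho_d=1$ left out of Theorem \ref{thm:two}. Two distinct groups that follow the same selection rule, whatever that rule, can thus replace a stable group.

\subsection{Other link functions}\label{sub:link}

Let $\Lambda$ be a $C^2$ map from an open subset of $\R^r\times\R^p$ to $\R^K$. We say that a trend $R$ \emph{fits} $\Lambda$ if
$$s^R_d(u)=\Lambda(w(u),c)\quad\text{for all }u,$$
for some $c\in\R^p$ and some $C^1$ function $w:[0,1]\to\R^r$. Assumption \ref{h:rank} is the case $\Lambda(w,c)=cw$, where $c$ is a $K\times r$ matrix. A probit first stage with an unknown index,
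$$P(D(t)=d\,|\,U_d=u,G=g,T=1)=\Phi(c_{gt}-w(u)),$$
has $r=1$ and $\Lambda_g(w,c)=\log\Phi(c_{g1}-w)-\log\Phi(c_{g0}-w)$. We still have $r=1$ with a logit link, or with slopes on $w$ that depend on $(g,t)$.

The counterexample in Theorem \ref{thm:rank} tailors the selection functions to the densities at date $0$. To rule out such coincidences, fix $Q_d$ and a $C^2$ vector $s_d$. Let $\ell_{d0}=\ell^\circ+\pi$, where $\ell^\circ$ is any $C^2$ vector and $\pi$ is a vector of polynomials of degree at most $L$. The densities at date $1$ then follow from \eqref{eq:s}. We say that a property holds \emph{for almost every baseline} if, for all large enough $L$ and every $\ell^\circ$, it holds for Lebesgue-almost every $\pi$.\footnote{Constants added to $\ell_{d0}$ cancel from every $s^R_d$. They play no role below, and can be used to make probabilities add up to one.}

\begin{thm}\label{thm:link} Suppose that Assumptions \ref{h:part}-\ref{h:reg} hold.
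\begin{enumerate}
\item Let $K\geq r+2$, and fix $\Lambda$, $Q_d$ and any $C^2$ vector $s_d$. For almost every baseline, no trend other than $Q_d$ fits $\Lambda$. One can take any $L\geq4p+3$.
\item Let $r\geq2$ and $K=r+1$. Suppose that the $s_{dg}$ vanish nowhere and span a space of dimension $r$, and that $\omega\cdot s_d\equiv0$ for some $\omega$ with $\omega_+=1$. Then, whatever the baseline, $Q_d$ is not identified under Assumption \ref{h:rank}.
\end{enumerate}
\end{thm}

Three groups thus generically identify the effects under a probit or logit first stage. Point 1 does not assume that the selection model is correct. If it is incorrect, $Q_d$ does not fit $\Lambda$ either, so no trend does. For almost every baseline, the population distribution therefore either refutes the model or reveals the true trend.

\subsection{A nonparametric selection equation}

We now dispense with the link function. Let groups be the values $x$ of covariates ranging over a nonempty open set $\mathcal X\subset\R^m$, and suppose that the distribution of the data is known for every $x$.

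\begin{hyp}\label{h:index} (Selection index)

There is an unknown continuous map $\iota:\mathcal X\to\R^r$ such that $s_{dx}=s_{dx'}$ whenever $\iota(x)=\iota(x')$.
\end{hyp}

Suppose for instance that $V\indep G\,|\,U_d,T=1$ in Assumption \ref{h:part}, and that the thresholds are continuous in $x$. Then Assumption \ref{h:index} holds with $\iota(x)=(v_{x0},v_{x1})$, whatever the distribution of $V$ given $U_d$. So $r=2$, and $r=1$ for a new treatment. In Point 2 below, ``almost every baseline'' is defined as above, with $\ell^\circ$ of class $C^1$ in $(x,u)$ and $\pi$ a polynomial in $(x,u)$.

\begin{thm}\label{thm:np} Suppose that Assumptions \ref{h:part}-\ref{h:reg} and \ref{h:index} hold.
\begin{enumerate}
\item If $m\geq2r+1$, and if for all $x\neq x'$ the ratio $f_{dx0}/f_{dx'0}$ is not constant on any nonempty open interval, then $Q_d$ is identified.
\item If $m\geq r+1$ and $s_{dx}(u)$ is $C^1$ in $(x,u)$, then $Q_d$ is identified for almost every baseline.
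\end{enumerate}
\end{thm}

When $m\leq r$, one can take $\iota$ injective, and Assumption \ref{h:index} has no content. The bound in Point 2 is therefore the best possible. What identifies the trend is that groups differ in more dimensions than their selection rules do.

\subsection{Ordered treatments}

Let $D(t)\in\{0,\dots,\overline d\}$ with $D(0)\indep T\,|\,G$, and keep Assumptions \ref{h:cic}-\ref{h:reg}. An intermediate treatment level both gains and loses units, so $s_{dg}$ may change sign. However, the proofs of Point 1 of Theorem \ref{thm:link}, of Theorem \ref{thm:np}, and of Point 1 of Theorem \ref{thm:rank} for $K\geq2r+1$ do not use signs. They still identify each $Q_d$. Since $(U_d,D(0))\indep T\,|\,G$,
$$E(Y|G=g,T=1)-E(Q_D(Y)|G=g,T=0)=E\big(Y(D(1))-Y(D(0))\,|\,G=g,T=1\big).$$
If $D(1)\geq D(0)$ in group $g$, dividing by the change in its mean treatment gives the average causal response of Angrist and Imbens (1995).

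\section{Estimation and inference}

We return to a binary treatment and to the log-linear model. Let $\widehat F_{dgt}$ be the empirical counterpart of $F_{dgt}$. Split $[0,1]$ into $J$ equal bins, and let $\widehat f_{dgt}$ be the histogram whose integral over each bin is the increment of $\widehat F_{dgt}$. Replacing $f_{dgt}$ by $\widehat f_{dgt}$ defines $\widehat H_{dt}$ and $\widehat Q_{d,\omega}$. With probability approaching one no bin is empty for $d\in\D$, and otherwise the estimators may be defined arbitrarily.

\begin{hyp}\label{h:iid} (Sampling)

We observe $n$ independent copies of $(Y,D,G,T)$, and $P(G=g,T=t)>0$ for all $(g,t)$. Moreover, $J^4/n\to\infty$ and $J^2/n\to0$.
\end{hyp}

With two groups, one solves the sample version of \eqref{eq:bal}. With more groups, we estimate the whole set of valid weights,
$$\mathcal A_d=\{\omega:\ \omega_+=1,\ \omega\cdot s_d\equiv0\}.$$
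Fix $B>0$. Let $\Theta_j$ be the set of $j$-dimensional affine subspaces of $\{\omega_+=1\}$ that contain a point of norm at most $B$. For such a subspace $\theta$, let $\omega^g(\theta)$ be the orthogonal projection onto $\theta$ of the unit vector $e_g$. Let $\overline Q_{d,\theta}=K^{-1}\sum_gQ_{d,\omega^g(\theta)}$ and
$$\Psi_d(\theta)=\Big(H_{d1}(\omega^g(\theta))-H_{d0}(\omega^g(\theta)),\ \ Q_{d,\omega^g(\theta)}-\overline Q_{d,\theta}\Big)_{g=0,\dots,K-1}.$$
This is an element of the Hilbert space $(\R\times L^2[0,1])^K$. It is zero when the $K$ synthetic groups are balanced and imply the same trend.

Let $\widehat\Psi_d$ be its sample version. Let $\widehat\jmath$ be the largest $j$ such that $\min_{\Theta_j}\|\widehat\Psi_d\|\leq n^{-1/4}$, or $0$ if there is none. Let $\widehat\theta$ minimize $\|\widehat\Psi_d\|$ on $\Theta_{\widehat\jmath}$, and set
$$\widehat Q_d=K^{-1}\sum_g\widehat Q_{d,\omega^g(\widehat\theta)}.$$
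Plugging $\widehat Q_d$ and $\widehat F_{dgt}$ into \eqref{eq:wald} gives $\widehat\Delta_g$ and $\widehat F^S_{dg}$. We obtain $\widehat\tau_{g,q}$ from the quantiles $\inf\{y:\widehat F^S_{dg}(y)\geq q\}$.

\begin{thm}\label{thm:inf}
Suppose that Assumptions \ref{h:part}-\ref{h:reg} and \ref{h:iid} hold. For each $d\in\D$, let $r_d$ be the dimension of the span of the $s_{dg}$. Suppose that $\mathcal A_d$ contains a point of norm less than $B$, and that one of the following holds:
\begin{enumerate}
\item[(a)] $K\geq2r_d$ and Assumption \ref{h:dist} is satisfied;
\item[(b)] $K\geq r_d+2$, $s_d$ is $C^2$, and the baseline lies outside a null set in the sense of Subsection \ref{sub:link}.
\end{enumerate}
Then $\sqrt n(\widehat Q_d-Q_d)$ converges weakly, in the supremum norm, to a centered Gaussian process. If $p_{g1}\neq p_{g0}$, then $\sqrt n(\widehat\Delta_g-\Delta_g)$ converges to a centered normal distribution. So does $\sqrt n(\widehat\tau_{g,q}-\tau_{g,q})$, if $q\in(0,1)$ and $F^S_{0g}$ and $F^S_{1g}$ have positive derivatives at their quantiles of order $q$. The nonparametric bootstrap is consistent in probability for these limits.
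\end{thm}

Assumption \ref{h:prop} implies (a), so the theorem covers the synthetic Wald-CIC for $B$ large enough. Although we estimate densities, the rate is root-$n$ because they enter only through integrals. Groups never have to be classified as stable or not, and $\rho_d=0$ is an ordinary interior value of the parameter. The result is pointwise. It is not uniform as $\rho_d\to1$, which is a weak first stage, or as a factor becomes negligible.

\section{Conclusion}

A stable control group has a selection function equal to zero. We have shown that linear relations between the selection functions of unstable groups can do the same work, and that the data reveal these relations. Switchers' effects can then be estimated at the parametric rate, with no restriction on their heterogeneity, in designs where treatment rises everywhere. Nonlinear and nonparametric restrictions on selection also give identification, but we have not developed estimators for them. Discrete outcomes, many small groups, and the finite-sample behavior of our estimators are also left for future work.

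\section*{References}
{\small
\begin{list}{}{\leftmargin=1.5em\itemindent=-1.5em\itemsep=0pt\parsep=1pt}
\item Abadie, A., A. Diamond and J. Hainmueller (2010). Synthetic control methods for comparative case studies. \emph{JASA} 105.
\item Angrist, J. and G. Imbens (1995). Two-stage least squares estimation of average causal effects in models with variable treatment intensity. \emph{JASA} 90.
\item Athey, S. and G. Imbens (2006). Identification and inference in nonlinear difference-in-differences models. \emph{Econometrica} 74.
\item Bruneel-Zupanc, C. and J. Beyhum (2024). Identification with possibly invalid IVs. arXiv:2401.03990.
\item Chen, Z. (2026). Changes-in-changes with a continuous treatment. arXiv:2612.32154.
\item Cox, D. (1972). Regression models and life-tables. \emph{JRSS B} 34.
\item de Chaisemartin, C., D. Ciccia, X. D'Haultf\oe uille and F. Knau (2026). Difference-in-differences estimators when no unit remains untreated. arXiv:2405.04465.
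\item de Chaisemartin, C. and X. D'Haultf\oe uille (2018). Fuzzy differences-in-differences. \emph{Review of Economic Studies} 85. arXiv:1510.01757.
\item D'Haultf\oe uille, X. (2010). A new instrumental method for dealing with endogenous selection. \emph{Journal of Econometrics} 154.
\item D'Haultf\oe uille, X. and P. F\'evrier (2015). Identification of nonseparable triangular models with discrete instruments. \emph{Econometrica} 83.
\item D'Haultf\oe uille, X., S. Hoderlein and Y. Sasaki (2023). Nonparametric difference-in-differences in repeated cross-sections with continuous treatments. \emph{Journal of Econometrics} 234.
\item Duflo, E. (2001). Schooling and labor market consequences of school construction in Indonesia. \emph{American Economic Review} 91.
\item Gunsilius, F. (2023). Distributional synthetic controls. \emph{Econometrica} 91.
\item Hunt, B., T. Sauer and J. Yorke (1992). Prevalence: a translation-invariant ``almost every'' on infinite-dimensional spaces. \emph{Bulletin of the AMS} 27.
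\item Hyv\"arinen, A. and H. Morioka (2016). Unsupervised feature extraction by time-contrastive learning and nonlinear ICA. \emph{NeurIPS} 29.
\item Imbens, G. and D. Rubin (1997). Estimating outcome distributions for compliers in instrumental variables models. \emph{Review of Economic Studies} 64.
\item Kang, H., A. Zhang, T. Cai and D. Small (2016). Instrumental variables estimation with some invalid instruments and its application to Mendelian randomization. \emph{JASA} 111.
\item Le Cam, L. (1986). \emph{Asymptotic Methods in Statistical Decision Theory}. Springer.
\item McManus, D. (1992). How common is identification in parametric models? \emph{Journal of Econometrics} 53.
\item Miyaji, S. (2024). Instrumented difference-in-differences with heterogeneous treatment effects. arXiv:2405.12083.
\item Pakes, A. and D. Pollard (1989). Simulation and the asymptotics of optimization estimators. \emph{Econometrica} 57.
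\item Picchetti, P. (2026). Design-based inference for fuzzy difference-in-differences. arXiv:2611.24402.
\item Torgovitsky, A. (2015). Identification of nonseparable models using instruments with small support. \emph{Econometrica} 83.
\item van der Vaart, A. (1998). \emph{Asymptotic Statistics}. Cambridge University Press.
\end{list}}

\appendix
\section*{Main proofs}

\subsection*{Lemma \ref{lem:basic}}

\textbf{Proof of 1.} Assumptions \ref{h:part}-\ref{h:cic} imply $(U_d,D(0))\indep T\,|\,G$. Conditional on $G=g$ and $T=1$, the measure $P(U_d\in\cdot\,,D(0)=d)$ therefore has density $f_{dg0}$. The measure $P(U_d\in\cdot\,,D(1)=d)$ has density $(f_{dg1}\circ Q_d)Q_d'$. Their ratio gives the expression for $s_{dg}$. Within a group, the events $\{D(0)=d\}$ and $\{D(1)=d\}$ are nested and differ by $S_g$. The difference of the two measures is thus $\pm P(U_d\in\cdot\,,S_g)$. This proves the claims on the sign and the vanishing of $s_{dg}$, and the formula for $F^S_{dg}$. Integrating $y$ against $F^S_{1g}-F^S_{0g}$ gives $\Delta_g$.

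\textbf{Proof of 2.} Write $s_{dg}$ for $s^{R_d}_{dg}$, and take a group with $p_{g1}\geq p_{g0}$. The other case is symmetric. We have $\int f_{dg0}(e^{s_{dg}}-1)=F_{dg1}(1)-F_{dg0}(1)$, so $s_{0g}\leq0$, and $s_{1g}\geq0$ if $1\in\D$. Let $V$ equal $0,1,2$ with probabilities $1-p_{g1}$, $p_{g1}-p_{g0}$, $p_{g0}$, and let $v_{g0}=2$ and $v_{g1}=1$. Give $U_0$ the sub-densities $f_{0g0}e^{s_{0g}}$ on $\{V=0\}$ and $f_{0g0}(1-e^{s_{0g}})$ on $\{V=1\}$. If $1\in\D$, give $U_1$ the sub-densities $f_{1g0}$ on $\{V=2\}$ and $f_{1g0}(e^{s_{1g}}-1)$ on $\{V=1\}$. Otherwise, let $Q_1$ be the identity and give $U_1$ the sub-density $f_{1g1}$ on $\{V=1\}$. Complete the law of $(U_0,U_1,V)$ arbitrarily, and make it independent of $T$ given $G$. This model generates the data. $\Box$

\subsection*{Preliminary results}

From now on we omit $d$. For a trend $R$, let $N(R)=\{\omega\in\R^K:\omega\cdot s^R\equiv0\}$. With $z=Q^{-1}\circ R$ and $\one=(1,\dots,1)$, the chain rule gives
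\begin{equation}\label{eq:chain}
s^R=(\ell_0+s)\circ z+(\log z')\one-\ell_0 .
\end{equation}
If $\omega_+=1$, then \eqref{eq:s} gives $m_1(R(u);\omega)R'(u)=m_0(u;\omega)e^{\omega\cdot s^R(u)}$. Hence
\begin{equation}\label{eq:key}
M_1(R(y);\omega)=\int_0^ym_0(u;\omega)\,e^{\omega\cdot s^R(u)}du .
\end{equation}
Note that $Q_\omega$ is a trend, since $m_0$ and $m_1$ are positive and $C^1$. Equation \eqref{eq:key} has two consequences when $\omega_+=1$.
\begin{itemize}
\item[(F1)] $\omega\in N(R)$ if and only if $\omega$ is balanced and $R=Q_\omega$.
\item[(F2)] If $\omega$ is balanced and $\omega\cdot s^R$ has one sign, then $\omega\in N(R)$.
\end{itemize}
Indeed, both sides of (F1) are equivalent to $M_1(R(\cdot);\omega)=M_0(\cdot;\omega)$. For (F2), the continuous function $m_0(e^{\omega\cdot s^R}-1)$ has one sign and integrates to zero.

\begin{lem}\label{lem:share}
\begin{enumerate}
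\item Let $R$ and $\widetilde R$ be trends, and suppose that every $s^R_g$ has one sign. If $\dim N(R)+\dim N(\widetilde R)\geq K$ and $N(\widetilde R)$ contains a vector with a nonzero sum, then $N(R)\cap N(\widetilde R)\neq\{0\}$.
\item Under Assumption \ref{h:dist}, if $N(Q)\cap N(R)\neq\{0\}$, then $R=Q$.
\end{enumerate}
\end{lem}

\textbf{Proof of 1.} Suppose not. Then $\R^K=N(R)\oplus N(\widetilde R)$. Write $e_g=a_g+b_g$ accordingly. The $b_g$ span $N(\widetilde R)$, so $(b_g)_+\neq0$ for some $g$. By (F1), $\omega=b_g/(b_g)_+$ is balanced. Also, $\omega\cdot s^R=s^R_g/(b_g)_+$ has one sign. By (F2), $\omega\in N(R)$, a contradiction.

\textbf{Proof of 2.} Let $\nu\neq0$ belong to both spaces. If $\nu_+\neq0$, (F1) gives $Q=Q_{\nu/\nu_+}=R$. If $\nu_+=0$, let $\psi_t=\nu\cdot\ell_t$. By \eqref{eq:s}, $\psi_1\circ Q=\psi_0=\psi_1\circ R$, so $\psi_0\circ z=\psi_0$. Suppose that $z$ is not the identity, and let $I$ be a connected component of $\{u:z(u)\neq u\}$. The increasing map $z$ fixes both endpoints of $I$, and $z(u)-u$ has a constant sign on $I$. The iterates of $z$ thus send every point of $I$ towards the same endpoint. By continuity, $\psi_0$ is constant on $I$, which contradicts Assumption \ref{h:dist}. $\Box$

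\subsection*{Theorem \ref{thm:two}}

\textbf{Proof of 1.} We have $\omega(\alpha)\cdot s=(1-\alpha(1-\rho))s_1$. By Lemma \ref{lem:basic}, $s_1$ has one sign and is not identically zero. By (F1) and (F2), $\omega(\alpha)$ is balanced if and only if $1-\alpha(1-\rho)=0$, and then $Q=Q_{\omega(\alpha)}$.

\textbf{Proof of 2.} By (F1), $s^R_0=(1-1/\alpha)s^R_1$. So $s_0^R$ also has one sign, and proportionality holds with $\rho=1-1/\alpha\neq1$. We conclude by Point 2 of Lemma \ref{lem:basic}. $\Box$

\subsection*{Theorem \ref{thm:sens}}

We have $\omega(\alpha)\cdot s=\kappa_\alpha s_1$, with $\kappa_\alpha(u)=1-\alpha(1-\rho(u))$. Let $\underline\alpha=1/(1-\underline\rho)$ and $\overline\alpha=1/(1-\overline\rho)$. The function $\kappa_\alpha$ is strictly positive if $\alpha<\underline\alpha$, and strictly negative if $\alpha>\overline\alpha$. By \eqref{eq:key}, $H_1-H_0$ is nonzero and has opposite signs in these two cases. Hence a balanced weight exists, and all balanced weights have $\alpha\in[\underline\alpha,\overline\alpha]$.

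For such an $\alpha$, $\kappa_\alpha$ takes values in an interval that contains $0$ and has length $\alpha(\overline\rho-\underline\rho)$. Since $s_1$ has one sign, the oscillation of $\omega\cdot s$ is at most $\delta=\overline\alpha(\overline\rho-\underline\rho)\|s_1\|_\infty$. By \eqref{eq:key}, the distribution with cdf $F^\omega_1\circ Q$ has density $e^{\omega\cdot s}$ with respect to that with cdf $F^\omega_0=F^\omega_1\circ Q_\omega$. At any $y\in(0,1)$, the log-odds of these two cdfs thus differ by at most $\delta$. The logistic function is $1/4$-Lipschitz, so the cdfs differ by at most $\delta/4$. $\Box$

\subsection*{Theorem \ref{thm:rank}}

\textbf{Proof of 1.} Let $R$ be a trend such that the $s^R_g$ have one sign and span at most $r$ dimensions. Then $\dim N(Q)+\dim N(R)\geq2(K-r)\geq K$. If $K>2r$, or if both spaces lie in the hyperplane $\{\omega_+=0\}$, they intersect nontrivially for reasons of dimension. Otherwise they do so by Point 1 of Lemma \ref{lem:share}, applied to $(Q,R)$ or to $(R,Q)$. Point 2 of that lemma gives $R=Q$.

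\textbf{Proof of 2.} Let $z=Q^{-1}\circ R$ and $b=\ell_0\circ z+(\log z')\one-\ell_0$. For a constant $C$, set
$$s_g=-C\quad(g\leq r-1),\qquad s_g=-C+(b_{r-1}-b_g)\circ z^{-1}\quad(r\leq g\leq2r-2).$$
Define the untreated densities at date $1$ by $s^Q=s$. They are positive and $C^1$. By \eqref{eq:chain}, $s^R_g=s_g\circ z+b_g$, which equals $-C+b_{r-1}$ for all $g\geq r-1$. So $s^Q$ and $s^R$ each have at most $r$ distinct components. For $C$ large, all components are strictly negative, and the untreated mass at date $1$ is below one. Give the treated the remaining mass, with a uniform density. Point 2 of Lemma \ref{lem:basic} yields the two models. The last claim follows from \eqref{eq:wald}. $\Box$

\subsection*{Theorem \ref{thm:link}}

We use the following standard fact.

\begin{lem}\label{lem:null}
Let $\mathcal O\subset\R^a$ be open, and let $\Xi:\mathcal O\times\R^b\to\R^e$ be $C^1$, with $e>a$. If the derivative of $\Xi(\zeta,\pi)$ in $\pi$ is everywhere onto, then $\{\pi:\Xi(\zeta,\pi)=0\text{ for some }\zeta\}$ is Lebesgue-null.
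\end{lem}

Indeed, $\Xi^{-1}(0)$ is empty or a $C^1$ manifold of dimension $a+b-e<b$. Its projection on $\R^b$ is therefore null.

\textbf{Proof of 1.} Let $k=p+1$, and suppose that $R\neq Q$ fits $\Lambda$. Since $z=Q^{-1}\circ R$ is not the identity, there is an open interval $I\subset(0,1)$ with $z(I)\cap I=\emptyset$. Choose distinct rationals $u_1,\dots,u_k\in I$, and let $y_i=z(u_i)$. Evaluate \eqref{eq:chain} and its derivative at $u_i$. With $a_i=z'(u_i)$, $b_i=z''(u_i)/z'(u_i)$, $w_i=w(u_i)$ and $\dot w_i=w'(u_i)$, we obtain
\begin{align*}
(\ell_0+s)(y_i)+(\log a_i)\one-\ell_0(u_i)-\Lambda(w_i,c)&=0,\\
a_i(\ell_0+s)'(y_i)+b_i\one-\ell_0'(u_i)-\partial_w\Lambda(w_i,c)\dot w_i&=0 .
\end{align*}
Fix the $u_i$, and view these as $2Kk$ equations in $\pi$ and $\zeta=(c,(y_i,a_i,b_i,w_i,\dot w_i)_{i\leq k})$. Here $\zeta$ ranges over the open set where $a_i>0$, $(w_i,c)$ is in the domain of $\Lambda$, and the $2k$ points $u_i,y_i\in(0,1)$ are distinct. Its dimension is
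$$p+k(2r+3)<k(2r+4)\leq2Kk.$$
The left-hand sides are $C^1$. When $L\geq4k-1=4p+3$, Hermite interpolation lets us vary all the $\pi(u_i)$ and $\pi'(u_i)$ freely, while keeping all the $\pi(y_i)$ and $\pi'(y_i)$ fixed. The derivative in $\pi$ is therefore onto. By Lemma \ref{lem:null}, the equations can be solved only for a null set of $\pi$. A countable union over the rationals $u_i$ completes the proof.

\textbf{Proof of 2.} Here $N(Q)$ is spanned by one vector $\omega^*$ with $\omega^*_+=1$. By \eqref{eq:key}, the derivative of $H_1-H_0$ at $\omega^*$ in the direction $e_0-\omega^*$ is $\int m_0(\cdot;\omega^*)s_0\neq0$. By the implicit function theorem, the balanced weights near $\omega^*$ form a manifold of dimension $r-1\geq1$. Take $\omega\neq\omega^*$ in it, and let $R=Q_\omega$. By (F1), $\omega\in N(R)$, so the $s^R_g$ span at most $r$ dimensions. Also $R\neq Q$, because $\omega\notin N(Q)$. As $\omega\to\omega^*$, $R$ and $R'=m_0(\cdot;\omega)/m_1(R(\cdot);\omega)$ converge uniformly to $Q$ and $Q'$. Thus $s^R\to s$ uniformly, and every $s^R_g$ has one sign for $\omega$ close to $\omega^*$. $\Box$

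\subsection*{Theorem \ref{thm:np}}

Let $R$ be a trend such that $s^R$ satisfies Assumption \ref{h:index}, with index $\widetilde\iota$. By invariance of domain, no continuous map from a nonempty open subset of $\R^m$ to a Euclidean space of lower dimension is injective.

\textbf{Proof of 1.} Applying this to $(\iota,\widetilde\iota)$ gives $x\neq x'$ with $s_x=s_{x'}$ and $s^R_x=s^R_{x'}$. These two groups satisfy Assumption \ref{h:dist}, and $(1,-1)\in N(Q)\cap N(R)$. By Point 2 of Lemma \ref{lem:share}, $R=Q$.

\textbf{Proof of 2.} Applying it to $\widetilde\iota$ on two disjoint balls gives four distinct points with $s^R_{x_1}=s^R_{x_2}$ and $s^R_{x_3}=s^R_{x_4}$. Suppose that $R\neq Q$, and choose $u_i$ and $y_i$ as in the previous proof, now with $k=4m+1$. Write $\ell_x$ for the baseline log-density of group $x$. By \eqref{eq:chain}, for $i\leq k$ and $(x,x')\in\{(x_1,x_2),(x_3,x_4)\}$,
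$$(\ell_x+s_x-\ell_{x'}-s_{x'})(y_i)-(\ell_x-\ell_{x'})(u_i)=0 .$$
These are $2k$ equations of class $C^1$ in $\pi$ and $\zeta=(x_1,\dots,x_4,y_1,\dots,y_k)$, and $\zeta$ has dimension $4m+k<2k$. Polynomials of degree at most $3$ in $x$ and at most $2k-1$ in $u$ take arbitrary values on the product of four distinct points $x_j$ and $2k$ distinct points $u_i,y_i$. The derivative in $\pi$ is thus onto when the total degree bound is $L\geq2k+2$. We conclude by Lemma \ref{lem:null} and a countable union. $\Box$

\subsection*{Theorem \ref{thm:inf}}

Write $r=r_d$, $N=N(Q)$, $\theta_0=\mathcal A_d$ and $j_0=\dim\theta_0=K-r-1$. Each $\Theta_j$ is a compact subset of the manifold of $j$-dimensional affine subspaces, and $\theta_0$ is interior to $\Theta_{j_0}$. The points $\omega^g(\theta)$ are smooth in $\theta$ and stay in a compact set $\Omega$. They affinely span $\theta$, because the $e_g$ affinely span $\{\omega_+=1\}$. By the implicit function theorem, $Q_\omega(y)$ is $C^1$ in $(y,\omega)$. So $\Psi$ is $C^1$, and so is $\theta\mapsto\overline Q_\theta$ for the supremum norm.

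\textbf{Step 1: $\theta_0$ is the only zero of $\Psi$ of dimension at least $j_0$.} By (F1), $\Psi(\theta_0)=0$ and $\overline Q_{\theta_0}=Q$. Suppose that $\Psi(\theta)=0$ and $\dim\theta\geq j_0$. The $Q_{\omega^g(\theta)}$ are then equal to a common trend $R$, and $\theta\subset N(R)$ by (F1). Hence $\dim N(R)\geq K-r$. In case (a), Lemma \ref{lem:share} gives $R=Q$; this uses only the signs of the true selection functions. In case (b), the $s_g^R$ are $C^1$ and span at most $r$ dimensions. So $R$ fits the linear link, and $R=Q$ by Theorem \ref{thm:link}. In both cases $\theta\subset\theta_0$, so $\theta=\theta_0$.

\textbf{Step 2: the derivative $\Gamma$ of $\Psi$ at $\theta_0$ is injective.} Subspaces near $\theta_0$ can be written $\{\omega+A(\omega):\omega\in\theta_0\}$. Here $A$ is an affine map from $\theta_0$ to the vectors that sum to zero and are orthogonal to the direction of $\theta_0$. We use $A$ as a coordinate. Suppose that $\Gamma A=0$. Let $\omega^g=\omega^g(\theta_0)$, and let $\eta^g$ be the derivative of $\omega^g(\theta)$ in the direction $A$. Then $\eta^g_+=0$, and the component of $\eta^g$ orthogonal to the direction of $\theta_0$ is $A(\omega^g)$.

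Since $\Gamma A=0$, the derivative of $H_1/H_0$ at $\omega^g$ along $\eta^g$ is zero. Moreover, the derivative of $Q_\omega$ at $\omega^g$ along $\eta^g$ does not depend on $g$. Write it as $Q'\xi$. All trends fix $0$ and $1$, so $\xi(0)=\xi(1)=0$. Differentiate the identity $M_1(Q_\omega(y);\omega)=M_0(y;\omega)H_1(\omega)/H_0(\omega)$, and use \eqref{eq:key}. This gives
$$m_0(y;\omega^g)\xi(y)+\int_0^ym_0(u;\omega^g)\,\eta^g\cdot s(u)\,du=0 .$$
Thus $\xi$ is $C^1$. Define the linear map $\mathcal T(\omega)=\omega_+\xi'+\xi\,\omega\cdot\ell_0'$. Differentiating in $y$ shows that $\mathcal T(\omega^g)=-\eta^g\cdot s$. As the $\omega^g$ span $N$,
\begin{equation}\label{eq:T}
\mathcal T(N)\subset\operatorname{span}(s_0,\dots,s_{K-1}).
\end{equation}
We claim that $\xi\equiv0$. Suppose not.

In case (a), note that $m_0\mathcal T(\omega)=(m_0\xi)'$ when $\omega_+=1$, where $m_0=m_0(\cdot;\omega)$. The function $m_0\xi$ is nonzero and vanishes at $0$ and $1$, so its derivative takes both strict signs. Hence $\mathcal T(\omega)$ takes both strict signs whenever $\omega_+\neq0$. If $\nu\in N\setminus\{0\}$ and $\nu_+=0$, then $\mathcal T(\nu)=\xi\,\nu\cdot\ell_0'$ is not identically zero, by Assumption \ref{h:dist}. So $\mathcal T$ is injective on $N$. As $\dim N\geq r$, \eqref{eq:T} shows that it maps $N$ bijectively onto the span of the $s_g$. The preimages of the $s_g$ then span $N$. They all sum to zero, because each $s_g$ has one sign. This contradicts $\theta_0\neq\emptyset$.

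In case (b), $\dim N\geq2$. Fix $\nu,\omega\in N$ with $\nu\neq0$, $\nu_+=0$ and $\omega_+=1$. They do not depend on $\pi$. For almost every $\pi$, $\nu\cdot\ell_0'$ is nonzero at all rationals. By \eqref{eq:T}, there are $a,b\in\R^K$ with
$$\xi\,\nu\cdot\ell_0'=a\cdot s,\qquad \xi'+\xi\,\omega\cdot\ell_0'=b\cdot s.$$
Choose $k=2K+1$ distinct rationals $u_i$ at which $\xi\neq0$. Near them, $\xi=a\cdot s/\nu\cdot\ell_0'$. The vector $(\omega\cdot\ell_0'(u_i))_{i\leq k}$ therefore equals $(((b\cdot s-\xi')/\xi)(u_i))_{i\leq k}$. The latter is a smooth function of $(a,b)$ on the open set where all $a\cdot s(u_i)\neq0$, and it depends on $\pi$ only through $\nu\cdot\pi$. Its range is null in $\R^k$, as $k>2K$. Given $\nu\cdot\pi$, the vector $(\omega\cdot\ell_0'(u_i))_{i\leq k}$ is an affine and onto function of the remaining coefficients of $\pi$ when $L\geq k$. By Fubini's theorem and a countable union, $\pi$ lies in a null set, which we exclude.

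Hence $\xi\equiv0$ and $\eta^g\cdot s\equiv0$. So $\eta^g$ is parallel to $\theta_0$, and $A(\omega^g)=0$ for every $g$. Therefore $A=0$.

\textbf{Step 3: linearization of the synthetic groups.} Let $Z_{gt}=\widehat F_{gt}-F_{gt}$. By Donsker's theorem, the processes $\sqrt nZ_{gt}$ converge jointly, over $d$ as well, to a centered Gaussian process with continuous paths. A bias and variance calculation for histograms gives $\|\widehat f_{gt}-f_{gt}\|_2^2=O_P(J/n+J^{-2})$. Steps 3 to 5 derive expansions from only two properties:
\begin{itemize}
\item[(P1)] $\sqrt nZ$ is bounded in probability and asymptotically equicontinuous;
\item[(P2)] $\|\widehat f_{gt}-f_{gt}\|_2^2=o_P(n^{-1/2})$.
\end{itemize}
By (P1), $\|\widehat f_{gt}-f_{gt}\|_\infty\leq2J\|Z_{gt}\|_\infty+O(1/J)=o_P(1)$. Let $a_{gt}=m_t(\cdot;\omega)/f_{gt}$. The densities are bounded away from zero, so a second-order Taylor expansion and (P2) give
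$$\widehat M_t(y;\omega)-M_t(y;\omega)=\sum_g\omega_g\int_0^ya_{gt}(\widehat f_{gt}-f_{gt})+o_P(n^{-1/2}).$$
Here and below, remainders are uniform in $y\in[0,1]$ and $\omega\in\Omega$. The primitive of $\widehat f_{gt}$ interpolates $\widehat F_{gt}$ linearly between the edges of the bins. Interpolating $F_{gt}$ creates an error $O(J^{-2})=o(n^{-1/2})$. Interpolating $Z_{gt}$ creates an error $o_P(n^{-1/2})$, by (P1). Thus $\int_0^y(\widehat f_{gt}-f_{gt})=Z_{gt}(y)+o_P(n^{-1/2})$. Integrating by parts,
\begin{equation}\label{eq:linM}
\widehat M_t(y;\omega)-M_t(y;\omega)=\sum_g\omega_g\Big[a_{gt}(y)Z_{gt}(y)-\int_0^ya_{gt}'Z_{gt}\Big]+o_P(n^{-1/2}).
\end{equation}
It follows that $\widehat H_t-H_t$ and $E_t=\widehat F^\omega_t-F^\omega_t$ are bounded linear functions of $Z$ up to $o_P(n^{-1/2})$. Moreover, $E_t$ satisfies (P1) uniformly in $\omega$.

By definition, $F^\omega_1(\widehat Q_\omega)-F^\omega_1(Q_\omega)=E_0-E_1\circ\widehat Q_\omega$. The derivative of $F^\omega_1$ is Lipschitz and bounded away from zero, uniformly on $\Omega$. We first obtain $\widehat Q_\omega-Q_\omega=O_P(n^{-1/2})$, and then, by equicontinuity,
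\begin{equation}\label{eq:linQ}
\widehat Q_\omega-Q_\omega=\frac{E_0-E_1\circ Q_\omega}{(F^\omega_1)'\circ Q_\omega}+o_P(n^{-1/2}).
\end{equation}
By (P1), moving $\omega$ by $o_P(1)$ changes the right-hand sides of \eqref{eq:linM} and \eqref{eq:linQ} by $o_P(n^{-1/2})$.

\textbf{Step 4: linearization of the trend.} We follow the argument of Pakes and Pollard (1989). By Step 3, $\sup_\theta\|\widehat\Psi(\theta)-\Psi(\theta)\|=O_P(n^{-1/2})$. By Step 1 and compactness, $\|\Psi\|$ is bounded away from zero on $\Theta_j$ for $j>j_0$, and on $\Theta_{j_0}$ outside any neighborhood of $\theta_0$. So $\widehat\jmath=j_0$ with probability approaching one, and $\widehat\theta$ is consistent. Let $\widehat A$ be its coordinate. We have $\|\Psi(\widehat\theta)\|\leq\|\widehat\Psi(\theta_0)\|+O_P(n^{-1/2})=O_P(n^{-1/2})$. Step 2 then gives $\widehat A=O_P(n^{-1/2})$.

By Step 3, there is a bounded linear map $\mathcal L$ such that $\widehat\Psi=\Gamma A+\mathcal LZ+o_P(n^{-1/2})$ at any random $A=O_P(n^{-1/2})$. The norm of $\Gamma A+\mathcal LZ$ is minimized at $A^*=-(\Gamma^*\Gamma)^{-1}\Gamma^*\mathcal LZ$, where $\Gamma^*$ is the adjoint of $\Gamma$. Comparing $\|\widehat\Psi\|$ at $\widehat A$ and at $A^*$, and using orthogonality,
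$$\|\Gamma(\widehat A-A^*)\|^2=\|\Gamma\widehat A+\mathcal LZ\|^2-\|\Gamma A^*+\mathcal LZ\|^2=o_P(n^{-1}).$$
So $\widehat A=A^*+o_P(n^{-1/2})$. Combine this with \eqref{eq:linQ} and the differentiability of $\overline Q_\theta$. Then $\widehat Q-Q$ is a bounded linear function of $Z$ up to $o_P(n^{-1/2})$ in the supremum norm, and it satisfies (P1). This proves the first claim.

\textbf{Step 5: treatment effects.} The only term of $\widehat\Delta_g$ that is not a sample mean is the sum over $d\in\D$ of $\int\widehat Q\,d\widehat F_{g0}$. We have
$$\int\widehat Q\,d\widehat F_{g0}-\int Q\,dF_{g0}=\int(\widehat Q-Q)\,dF_{g0}+\int Q\,dZ_{g0}+\int(\widehat Q-Q)\,dZ_{g0}.$$
Integrating by parts, the last term equals $-\int Z_{g0}\,d(\widehat Q-Q)$. Replace $Z_{g0}$ by its step approximation on $k$ equal intervals. The total variation of $\widehat Q-Q$ is at most $2$, so the absolute value of this term is at most
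$$2\sup_{|y-y'|\leq1/k}|Z_{g0}(y)-Z_{g0}(y')|+2k\|Z_{g0}\|_\infty\|\widehat Q-Q\|_\infty .$$
Letting $n$ and then $k$ tend to infinity shows that it is $o_P(n^{-1/2})$. Hence $\widehat\Delta_g-\Delta_g$ is a bounded linear function of $Z$ up to $o_P(n^{-1/2})$, and is asymptotically normal.

The argument leading to \eqref{eq:linQ} also gives $\widehat Q^{-1}-Q^{-1}=-[(\widehat Q-Q)/Q']\circ Q^{-1}+o_P(n^{-1/2})$. Therefore $\widehat F^S_g-F^S_g$ has a linear expansion of the same kind, and satisfies (P1). Let $y_q$ be the quantile of order $q$ of $F_g^S$, let $\widehat y_q$ be its estimator, and let $\gamma=(F_g^S)'(y_q)>0$. Since $F^S_g$ is nondecreasing and $\|\widehat F^S_g-F^S_g\|_\infty=O_P(n^{-1/2})$, we have $\widehat y_q-y_q=O_P(n^{-1/2})$. For any $C$, uniformly on $|y-y_q|\leq Cn^{-1/2}$,
$$\widehat F^S_g(y)=q+\gamma(y-y_q)+(\widehat F^S_g-F^S_g)(y_q)+o_P(n^{-1/2}).$$
Thus $\widehat y_q-y_q=-(\widehat F^S_g-F^S_g)(y_q)/\gamma+o_P(n^{-1/2})$. This proves the claim on $\widehat\tau_{g,q}$.

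\textbf{Step 6: the bootstrap.} Let the superscript $b$ denote bootstrap counterparts. Conditional on the sample, $\sqrt n(\widehat F^b-\widehat F)$ has the same weak limit as $\sqrt nZ$, in probability. This is the bootstrap theorem for bounded Donsker classes, combined with the delta method for the cell frequencies (van der Vaart, 1998, Theorems 23.7 and 23.9). Hence $\widehat F^b-F$ satisfies (P1) under the joint law of the sample and the resample. Property (P2) holds as well, because the same variance calculation gives $\|\widehat f^b_{gt}-\widehat f_{gt}\|_2^2=O_P(J/n)$. The expansions of Steps 3 to 5 thus apply to the bootstrap estimators, with $\widehat F^b-F$ in place of $Z$. Subtracting the original expansions, each bootstrap estimator minus its sample counterpart equals the same bounded linear function of $\widehat F^b-\widehat F$, up to $o_P(n^{-1/2})$. Consistency of the bootstrap follows. $\Box$

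\end{document}
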